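# Exact Delays and Sharp Thresholds for Search with Correlated Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study search algorithms whose random tape has a law $\nu$ satisfying $\nu[w]\le DP[w]^s$ for every prefix $w$, where $P$ is a product law. Xu found the source threshold $s_*$ of the local walk for promise SAT and its worst-case running time up to constant factors. We determine that time up to a factor $1+o(1)$, uniformly over $s\in[s_*,1]$, the initial distance and $D$, and we prove that the worst-case survival probability has a cutoff there. At the threshold we also find the whole tail up to a constant factor.

For noisy predecessor search, Xu gave a sufficient threshold and asked whether it is sharp. It is not. If reference answers are correct with probability $p$, the threshold over all algorithms is $s_\dagger=\log4/\log\frac1{p(1-p)}$. For $N$ possible outputs, error probability $\eta$, $L=\log(D/\eta)$ and $\delta=s-s_\dagger\ge0$, the optimal number of queries is

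$$\Theta_p\Bigl(\min\Bigl\{(NL)^3,\ \frac{NL}{\delta},\ \frac{L}{\delta^{3/2}}+\frac{\log(2+\delta^{3/2}NL)}{\delta^{5/2}}\Bigr\}\Bigr).$$

At the threshold, search is therefore possible, but its cost is cubic in the number of keys.

## 1 Introduction

How long does a search take when its random tape has barely enough entropy for it to succeed? Xu [1] studied this question for sources that obey a single probability bound on each prefix. For a local SAT walk, the running time changes from linear to cubic at a sharp threshold. For noisy binary search, one algorithm has upper bounds of the same form. We compute the SAT running time asymptotically, and we determine what the best algorithm achieves in noisy search.

**The source model.** Let $P$ be a full-support i.i.d. law on tapes over a finite alphabet. For $0<s\le1$ and $D\ge1$, the class $\mathcal Q_{s,D}$ consists of the laws $\nu$ with $\nu[w]\le DP[w]^s$ for all finite words $w$. Here $\nu[w]$ is the probability that the tape starts with $w$. As in [1], algorithms have no private coins. Logarithms are natural.

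**The exact delay of local SAT search.** Suppose that some assignment, at Hamming distance $h$ from the starting point, makes at least $r>k/2$ literals true in every clause of a $k$-CNF. The walk repeatedly flips a variable of a violated clause, and the tape chooses the variable. By [1, Theorems 4.1–4.3], the threshold is $s_*=\log_k(2\sqrt{r(k-r)})$, and the worst expected time has order $\min\{M^3,M/(s-s_*)\}$, where

$$M=h+\beta^{-1}\log D,\qquad \beta=\tfrac12\log\tfrac r{k-r}.$$

Theorem 3.1 replaces this order of magnitude by an asymptotic formula valid on all of $[s_*,1]$. At $s_*$ the formula is $2\beta M^3/(3\pi^2)$. For fixed $h$ and $D$, Theorem 3.2 sharpens the critical tail from $\exp[-\Theta(T^{1/3})]$ to

$$\Theta\bigl(\exp[-(3\pi^2\beta^2T/2)^{1/3}]\bigr).$$

**The optimal cost of noisy search.** Here the tape records which comparisons are answered wrongly. Verified backtracking succeeds at and above a threshold $s_c$ [1, Theorem 5.1]. The true threshold $s_\dagger$ is strictly smaller (Theorems 4.1 and 4.2). For $p=0.9$, for example, $s_c\approx0.92$ and $s_\dagger\approx0.58$. Our upper and lower bounds match jointly in $N$, $s$, $D$ and $\eta$. We also retain the depth-sensitive guarantee of [1], and improve it at $s_c$ from cubic to linear (Corollary 4.3).

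**What is technically new.** The SAT results come from one profile that bounds the capped cover recursion from both sides. For search, we express prefix capacities as a deterministic game in which each candidate holds some slack. The algorithm rebalances a median query lazily, so that the total slack at most doubles. The adversary uses a parity obstruction to concentrate the slack of many candidates on two of them.

**Related work.** The SAT walk was analyzed under independence by Austrin, Guruswami and Håstad [2]. Verified backtracking is due to Feige, Raghavan, Peleg and Upfal [3]. The curve in our frontier estimate is known from branching Brownian motion [4–7], and our search algorithm uses ideas from games with lies [10–15]. Appendix A gives details.

**Organization.** Section 2 recalls prefix covers and states the frontier estimate. Sections 3 and 4 treat the two problems, and Section 5 lists what remains open. The proofs are in Appendices B and C.

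## 2 Prefix covers and the frontier of their recursion

**Capacity.** Let $E$ be an event determined by the first $T$ symbols. Its capacity $\mathcal C_s(E)$ is the least value of $\sum_wP[w]^s$ over finite sets of words whose cylinders cover $E$. Words of length at most $T$ suffice. We use the following form of tree max-flow/min-cut [1, Theorem 2.1]:

$$\max_{\nu\in\mathcal Q_{s,D}}\nu(E)=\min\{1,D\,\mathcal C_s(E)\}.\tag{1}$$

The normalized capacity $V(w)=\mathcal C_s(E\cap[w])/P[w]^s$ satisfies

$$V(w)=\min\Bigl\{1,\sum_\sigma P[\sigma]^sV(w\sigma)\Bigr\},\tag{2}$$

where $\sigma$ ranges over the alphabet. Summing over a cover shows that, for any finite measure $\lambda$,

$$\lambda[w]\le\Gamma P[w]^s\text{ for all }|w|\le T\quad\Longrightarrow\quad\mathcal C_s(E)\ge\lambda(E)/\Gamma.\tag{3}$$

**The recursion on a line.** In both problems, the favorable and unfavorable symbols have total cover weights

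$$a=\tfrac12e^{\beta-\epsilon},\qquad b=\tfrac12e^{-\beta-\epsilon},\qquad a+b\ge1,$$

where $\beta>0$ and $\epsilon$ is proportional to the margin above the threshold. Put $Af(j)=af(j-1)+bf(j+1)$. Starting from $j$, the capacity of staying positive for $t$ steps is $u_t(j)$, where

$$u_t(0)=0,\qquad u_0(j)=1,\qquad u_{t+1}(j)=\min\{1,Au_t(j)\}\quad(j\ge1).$$

By induction, $u_t(j)$ is nondecreasing in $j$ and nonincreasing in $t$. Hence $u_t(j+1)\ge u_{t+1}(j+1)\ge\min\{1,(a+b)u_t(j)\}$, and iterating gives

$$u_t(j+i)\ge\min\{1,(a+b)^iu_t(j)\}.\tag{4}$$

**Lemma 2.1 (Location and shape of the frontier).** *Fix $\beta>0$. There are $\epsilon_0>0$ and $m_0$, depending only on $\beta$, with the following property. For $0\le\epsilon\le\epsilon_0$, let $m_t$ start at $m_0$ and solve*

$$\frac{dm}{dt}=v(m):=\frac{\epsilon+\pi^2/(2m^2)}{\beta-3/(2m)}.\tag{5}$$

*Then, for all integers $t\ge0$ and $j\ge1$,*

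$$u_t(j)=e^{O_\beta(1+\epsilon m_t)}\min\{j,1+y\}\,e^{-\beta y},\qquad y=(m_t-j)_+.$$

Equation (5) gives $m_t\asymp1+t^{1/3}+\epsilon t$, so $\epsilon m_t=O(1+\epsilon^2t)$. At $\epsilon=0$ it integrates to $t=2\beta m_t^3/(3\pi^2)+O(m_t^2)$, that is,

$$m_t=\bigl(3\pi^2t/(2\beta)\bigr)^{1/3}+O(1).\tag{6}$$

As a check, take $e^\beta=\sqrt2$ and $t=10,10^2,10^3,10^4$. The main term of (6) is $7.5,\ 16.2,\ 35.0,\ 75.3$. The frontiers computed in [1, Figure 2] are $7,\ 16,\ 34,\ 75$.

## 3 Local SAT search: the exact delay and its tail

**The promise and the worst case.** Fix integers $k/2<r<k$. Each clause has $k$ distinct variables, and a *strong witness* is an assignment making at least $r$ literals true in every clause. At each step, a selector picks a violated clause using the past. The next symbol, uniform on $[k]$ under $P$, names the variable to flip. Let $\tau$ be the number of flips until the formula is satisfied.

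For $h\ge r$, define

$$\Pi(T)=\sup\mathbb P_\nu\{\tau>T\},\qquad \mathcal E=\sup\mathbb E_\nu\tau.$$

The suprema are over all formulas, all initial assignments at distance $h$ from a strong witness, all selectors and all $\nu\in\mathcal Q_{s,D}$. Take $\beta$ and $M$ as in the introduction, and put $\epsilon=(s-s_*)\log k$. Constants in this section depend only on $k$ and $r$.

Write $\mathrm{kl}$ for binary relative entropy. For $s>s_*$, let $\mathcal L\ge kh/(2r-k)$ be the unique solution of

$$\mathcal L\;\mathrm{kl}\Bigl(\frac12+\frac h{2\mathcal L},\frac rk\Bigr)=(1-s)\mathcal L\log k+\log D.$$

With $x=\sqrt{2\epsilon}\,M/\pi$, define

$$\mathcal T=\mathcal L\Bigl(1-\frac{\arctan x}{x}\Bigr)\quad(s>s_*),\qquad \mathcal T=\frac{2\beta}{3\pi^2}M^3\quad(s=s_*).$$

**Theorem 3.1 (Exact delay and cutoff).** *As $M\to\infty$, uniformly over $s\in[s_*,1]$, $h\ge r$ and $D\ge1$,*

$$\mathcal E=(1+o(1))\,\mathcal T.$$

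*For every fixed $0<\zeta<1$,*

$$\Pi(\lfloor(1-\zeta)\mathcal T\rfloor)\to1,\qquad \Pi(\lceil(1+\zeta)\mathcal T\rceil)\to0.$$

*If $s$ is bounded away from $1$ and $M$ is large, then one formula and one source force $\tau>(1-\zeta)\mathcal T$ with probability one, for all selectors at once.*

**Theorem 3.2 (The tail near the threshold).** *If $0\le\epsilon\le\epsilon_0$, then for all $T\ge0$, $h\ge r$ and $D\ge1$,*

$$\Pi(T)=\min\bigl\{1,\ e^{O(1+\epsilon^2T)}D\min\{h,1+y\}\,e^{-\beta y}\bigr\},\qquad y=(m_T-h)_+.$$

*At $s=s_*$, put $\widetilde M=M+\beta^{-1}\log\min\{h,1+\log D\}$. Then*

$$\mathcal E=\frac{2\beta}{3\pi^2}\widetilde M^3+O(\widetilde M^2),$$

*and one formula and source force $\tau\ge\mathcal E-O(\widetilde M^2)$ with probability one, for all selectors.*

The tail is thus known up to a constant factor whenever $T=O(\epsilon^{-2})$. This range contains the cubic-to-linear transition at $T\asymp\epsilon^{-3/2}$.

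**Why the delay has two factors.** The factor $\mathcal L$ is the time for which the source can afford to reduce the drift to $h/\mathcal L$. Near the threshold there is a second cost, because the source cannot give much mass to distant excursions. Keeping the walk in a strip of width $m$ costs about $\pi^2/(2m^2)$ per step. Integrating this cost along the shrinking strip produces the arctangent.

## 4 Noisy predecessor search: the sharp threshold and the optimal cost

**The model.** A target lies in one of the $N\ge2$ intervals determined by $N-1$ sorted keys. We identify it with its index $x\in[N]$, so a query asks whether $x\le i$. The $t$th tape bit says whether the $t$th answer is flipped. Under $P$, flips are independent with probability $q=1-p\in(0,1/2)$. An algorithm has *error at most $\eta$* if, for every target and every $\nu\in\mathcal Q_{s,D}$, it returns the target with probability at least $1-\eta$.

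Define $s_\dagger$ by $2(pq)^{s_\dagger/2}=1$. Note that $0<s_\dagger<1$.

**Theorem 4.1 (Impossibility below the threshold).** *For $0<s<s_\dagger$, there are a source $\nu\in\mathcal Q_{s,1}$ and a constant $C_{p,s}$ with the following property. For every $N$, every algorithm has a target on which its success probability under $\nu$ is at most $C_{p,s}/N$.*

Let $Q^*$ be the least $Q$ such that some algorithm with error at most $\eta$ always stops within $Q$ queries. The algorithm may depend on all the parameters.

**Theorem 4.2 (Optimal query complexity).** *Let $s\in[s_\dagger,1]$, $D\ge1$ and $0<\eta\le1/2$. Put $\delta=s-s_\dagger$ and $L=\log(D/\eta)$. Then*

$$Q^*=\Theta_p\Bigl(\min\Bigl\{(NL)^3,\ \frac{NL}{\delta},\ \frac{L}{\delta^{3/2}}+\frac{\log(2+\delta^{3/2}NL)}{\delta^{5/2}}\Bigr\}\Bigr),\tag{7}$$

*where division by zero gives infinity. The lower bound holds even if arbitrary yes/no questions are allowed.*

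For fixed $\eta\le1/4$, formula (7) also gives the optimal worst-case expected number of queries. Indeed, stopping an algorithm at four times its worst expected cost raises its error to at most $1/2$, and this changes $L$ only by a constant factor.

**Why the critical cost is polynomial in $N$.** Each candidate starts with slack $L$ and can be discarded when its slack is used up. At $s_\dagger$, a balanced query only moves slack from one side to the other. The adversary can therefore give the last two candidates slack of order $NL$, and separating them takes cubic time.

**Why the exponent is $5/2$.** Above the threshold, every candidate loses slack at a rate of order $\delta$. An odd number $K$ of equally weighted candidates cannot be split evenly. The algorithm can correct the imbalance by scoring the two sides slightly differently, at a cost of order $K^{-2}$ per candidate. This is affordable until $K\asymp\delta^{-1/2}$. For large $N$, each remaining candidate may by then hold slack of order $L+\delta^{-1}\log N$. Their total then drains at rate $\delta$.

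**Corollary 4.3 (Dependence on the depth of the answer).** *Fix $s>s_\dagger$ and a binary search tree on the intervals, and let $h$ be the depth of the correct leaf. For $\eta\le1/2$, an algorithm that does not know $h$ has error at most $\eta$ and makes $O_{p,s}(h+\log(D/\eta))$ queries in expectation.*

Theorem 5.1 of [1] gives polylogarithmic expected cost on a balanced tree at $s_c$. By Theorem 4.2, this is impossible at $s_\dagger$, and hence at any smaller exponent. So $s_c>s_\dagger$, and the corollary applies at $s_c$.

The same proofs apply to the classical model in which the number of lies is bounded on every prefix. There the scores cannot be adjusted, and the exponent is $3$.

**Corollary 4.4 (Prefix-bounded lies).** *Let $0<\varepsilon\le1/2$ and $N\ge\varepsilon^{-3}$. Suppose that, for every $t$, at most $(1-\varepsilon)t/2$ of the first $t$ answers are false. Then the optimal number of questions for identifying the target is $\Theta(\varepsilon^{-3}\log N)$, both for comparisons and for arbitrary yes/no questions.*

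## 5 Conclusion and further questions

The worst-case delay of the SAT walk has an explicit asymptotic value for all $s\ge s_*$. Noisy search remains possible strictly below the backtracking threshold of [1], and near its true threshold the cost is governed by the transfer of slack between candidates.

We have not determined the SAT tail up to a constant factor when $T\gg\epsilon^{-2}$. For search, we leave open the leading constants in (7), the dependence of the optimal *expected* cost on $\eta$ near $s_\dagger$, and the effect of private coins hidden from the source.

## Appendix A. Detailed related work

The source class, the two problems under this class, the complete formulas and the recursion $u_t$ are taken from [1]. That paper uses a fixed barrier for its upper bound and a moving sine profile for its lower bound. Each loses a constant factor in time.

The cube-root constant in (6) has a counterpart for branching random walks, due to Fang and Zeitouni [8] and to Faraud, Hu and Shi [9]. For branching Brownian motion, Berestycki, Berestycki and Schweinsberg [5] estimated critical survival up to constants, and Roberts [6] obtained fine asymptotics for the consistent maximal displacement. The near-critical boundary motion was predicted by Derrida and Simon [4]. Berestycki, Liu, Mallein and Schweinsberg [7] proved tightness around it up to time $\epsilon^{-2}$. Up to scaling, both the arctangent and the corrected curve (5) appear in [7]. Our profile uses the standard quadratic correction for a diffusion in a moving strip. Lemma 2.1 establishes these asymptotics for the discrete capped recursion by a direct comparison.

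Logarithmic search under a fixed prefix-bounded lie rate is due to Aslam and Dhagat [11] and Spencer and Winkler [12] for general questions, and to Borgstrom and Kosaraju [13] for comparisons. Reducing to a short list and then eliminating its members is familiar from this literature. The obstruction caused by three candidates goes back to Berlekamp [10]. Weighted-median queries are used in [14, 15], and capped exponential weights in [16, 17]. Expressing error probabilities through a deterministic betting game is also an established idea; see Li [18] for channel coding.

## Appendix B. Proofs for the promise-SAT walk

### B.1 The frontier

*Proof of Lemma 2.1.* Put $z_0=e^{-2\beta}/2$. We take $m_0$ large and $\epsilon_0$ small, so that $v$ is small compared with $z_0$ and $\beta$. For $m\ge m_0$, the function $v$ is decreasing, $v\asymp\epsilon+m^{-2}$, and $|v'|=O(v/m)$. Consequently

$$\sigma_t:=\sum_{i<t}v(m_i)^2\le v(m_0)^2+\int_{m_0}^{m_t}v(m)\,dm=O(1+\epsilon m_t).$$

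With $m=m_t$ and $v=v(m)$, define

$$g_t(x)=e^{\beta(x-m)+R}\,S,\qquad R=\frac{v(m^2-x^2)}{2m},\qquad S=\frac m\pi\sin\frac{\pi x}m.$$

For $0\le x\le m$ and $y=m-x$ we have $0\le R\le vy$. Hence

$$\tfrac2\pi\min\{x,y\}e^{-\beta y}\le g_t(x)\le\min\{x,y\}e^{-(\beta-v)y}.\tag{8}$$

*One step.* We claim that

$$Ag_t(x)=e^{O(v^2)}g_{t+1}(x)\qquad(1\le x\le m_{t+1}-z_0).\tag{9}$$

In this range $m-x\ge z_0/2$, so $S\ge z_0/\pi$. Write $\chi=\cos(\pi x/m)$. Then

$$R(x\pm1)=R\mp\frac{vx}m-\frac v{2m},\qquad S(x\pm1)=S\cos\frac\pi m\pm\chi\,\frac m\pi\sin\frac\pi m.$$

Since $\epsilon$ and $m^{-2}$ are $O(v)$, expanding gives

$$Ag_t(x)=e^{\beta(x-m)+R}\Bigl[S\Bigl(1-\epsilon-\frac{\pi^2}{2m^2}-\frac v{2m}\Bigr)-\frac{vx}m\chi+O(v^2)S\Bigr].$$

For the time step, $m_{t+1}-m=v+O(v^2)$. Also $\partial_mR=O(v)$, $\partial_mS=(S-x\chi)/m$ and $\partial_m^2S=O(1/m)$. Therefore

$$g_{t+1}(x)=e^{\beta(x-m)+R}\Bigl[S\Bigl(1-\beta v+\frac vm\Bigr)-\frac{vx}m\chi+O(v^2)S\Bigr].$$

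By (5), the two brackets differ by $O(v^2)S$. Both are at least $S/2$, which proves (9).

*Upper bound.* By (8), there is a constant $\alpha$ such that $\alpha g_0\ge1$ on $[1,m_0-1]$ and $\alpha g_t\ge1$ on $[m_t-3,m_t-1]$ for all $t$. Let $C$ be the constant in (9). We show by induction that

$$u_t(j)\le\alpha e^{C\sigma_t}g_t(j)\qquad(0\le j\le m_t-1).$$

If $1\le j\le m_{t+1}-3$, both neighbors of $j$ are in the range at time $t$, and (9) gives the step. For larger $j$ in the new range, the right side is at least one.

*Lower bound.* By (8), there is a constant $\alpha'>0$ with $\alpha'g_t\le1$ on $[0,m_t]$ for all $t$. We show by induction that

$$u_t(j)\ge\alpha'e^{-C\sigma_t}g_t(j)\qquad(0\le j\le m_t+2).$$

If $1\le j\le m_{t+1}-z_0$, use (9). The cap at one does not matter, because the claimed bound is at most one. If $j\ge m_{t+1}$, the claimed bound is nonpositive. In the remaining case, (8) gives

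$$g_{t+1}(j)\le z_0\le\tfrac2\pi e^{-2\beta}\le g_{t+1}(j-1),$$

and the claim follows from $u_{t+1}(j)\ge u_{t+1}(j-1)$.

Since $vm=O(1+\epsilon m)$, these two bounds and (8) prove the lemma for $j\le m_t-1$. For larger $j$, use $u_t(\lfloor m_t-1\rfloor)\le u_t(j)\le1$. ∎

### B.2 Reduction to the line

We follow the reduction in [1]. Here $a=rk^{-s}$, $b=(k-r)k^{-s}$ and $a+b=k^{1-s}$. Put $j=h-r+1$. We claim that

$$\Pi(T)=\min\{1,Du_T(j)\}.\tag{10}$$

A violated clause contains at least $r$ variables that disagree with the strong witness. So every unsatisfying assignment has distance $d\ge r$ from the witness. At least $r$ symbols decrease $d$ by one, and the others increase it by one. By (2), induction and monotonicity of $u_t$, the capacity of surviving $t$ more steps is at most $u_t(d-r+1)$.

For equality, take all clauses with $r$ positive and $k-r$ negative literals on $n\ge h+T+k$ variables, with the positive literals listed first. The all-one assignment is a strong witness. An assignment with $d$ zeros is unsatisfying exactly when $r\le d\le n-k+r$. The first $r$ symbols decrease $d$, and the others increase it. Thus $\{\tau>T\}$ is the same tape event for every selector, and its capacity is $u_T(j)$. Now (1) proves (10).

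We also use the immediate bounds $(T+1)\Pi(T)\le\mathcal E\le\sum_{t\ge0}\Pi(t)$.

### B.3 The delay and the tail

*Proof of Theorem 3.1.* Put $\gamma_0=(2r-k)/k$ and $I(\gamma)=\mathrm{kl}(\frac{1+\gamma}2,\frac12)$. Define

$$J(\gamma)=\mathrm{kl}\Bigl(\frac{1+\gamma}2,\frac rk\Bigr)-(1-s)\log k=\epsilon-\beta\gamma+I(\gamma),\qquad f(T)=J(h/T)-\frac{\log D}T.$$

On $[0,\gamma_0]$, the function $J$ decreases strictly from $\epsilon$ to a nonpositive value. So for $\epsilon>0$, the function $f$ is increasing on $[h/\gamma_0,\infty)$ and has a unique zero there, namely $\mathcal L$. This zero satisfies

$$\epsilon\mathcal L+\mathcal L\,I(h/\mathcal L)=\beta M.\tag{11}$$

Let $T_-=\lfloor(1-\zeta)\mathcal T\rfloor$, $i=\lfloor\zeta j/4\rfloor$ and $j'=j-i$. Then $j'\ge1$ and $j'\ge(1-\zeta/4)h-r$. We will prove

$$\sum_{T\ge(1+\zeta)\mathcal T}\Pi(T)=o(1),\qquad \log\bigl(Du_{T_-}(j')\bigr)\ge\tfrac\zeta4\log D-o(M).\tag{12}$$

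By passing to subsequences, it suffices to treat two cases.

*Case 1: $\epsilon\to0$.* When $\epsilon>0$, the inequality $J(h/\mathcal L)\ge0$ forces $h/\mathcal L\to0$. So (11) gives $\mathcal L\sim\beta M/\epsilon$. Whether or not $\epsilon=0$, it follows that $\mathcal T\sim F(M)$, where

$$F(m)=\int_0^m\frac{\beta\,dz}{\epsilon+\pi^2/(2z^2)}.$$

By (5), $t\sim F(m_t)$ uniformly as $m_t\to\infty$. Also $F(cm)\le c^3F(m)$ for $c\ge1$.

Hence, for large $M$, the condition $T\ge(1+\zeta)\mathcal T$ implies $m_T\ge(1+\zeta/4)M$. Lemma 2.1 then gives

$$Du_T(j)\le e^{\beta(M-m_T)+o(m_T)}\le e^{-c_\zeta m_T}.$$

These terms sum to $o(1)$, because $m_T\ge\max\{M,cT^{1/3}\}$.

Similarly, $m_{T_-}\le(1-\zeta/4)M$. Thus $\beta(m_{T_-}-j')_+\le(1-\zeta/4)\log D+\beta r$, and Lemma 2.1 gives the second part of (12).

*Case 2: $\epsilon$ is bounded below.* Now $\mathcal T\sim\mathcal L$. Moreover $\mathcal L\asymp M$, since $\max\{h,\epsilon^{-1}\log D\}\le\mathcal L\le\beta M/\epsilon$. At least one of $h/\mathcal L$ and $(\log D)/\mathcal L$ is therefore bounded below. It follows that $f(T)\ge c>0$ for $T\ge(1+\zeta)\mathcal T$.

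A path on the line that survives to time $T$ has fewer than $(T+h)/2$ decreasing steps. Covering at depth $T$ and applying the Chernoff bound gives $Du_T(j)\le e^{-Tf(T)}$. This proves the first part of (12).

For the second part, put $\gamma=h/\mathcal L$ and $\ell=\lceil M^{2/3}\rceil$. Let $\lambda$ be the i.i.d. law that spreads mass $(1+\gamma)/2$ evenly over the $r$ decreasing symbols and the rest evenly over the others. Let $X_t$ be the position of the walk started at $j'$. Let $G$ be the event that the first $\ell$ steps increase $X$, and that afterwards, until time $T_-$, the quantity $X_t+\gamma t$ stays within $\ell/2$ of its value at time $\ell$.

Kolmogorov's inequality gives $\lambda(G)\ge e^{-O(\ell)}$. Since $\gamma T_-\le j'+r$, the walk stays positive on $G$ for large $M$. Every prefix $w$ of a tape in $G$, of length $t\le T_-$, satisfies

$$\lambda[w]/P[w]^s=e^{tJ(\gamma)+O(\ell)}\le D^{1-\zeta}e^{O(\ell)},$$

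because $J(\gamma)=(\log D)/\mathcal L$. Applying (3) to the restriction of $\lambda$ to $G$ completes the proof of (12).

*Conclusion.* The first part of (12) gives both upper bounds in the theorem. By (4) and the second part,

$$Du_{T_-}(j)\ge\min\bigl\{1,\exp\bigl[i(1-s)\log k+\tfrac\zeta4\log D-o(M)\bigr]\bigr\}.$$

The right side is eventually one if $((1-s)h+\log D)/M$ is bounded below. This is always so when $s$ is bounded away from $1$.

On the remaining subsequences, $s\to1$ and $\log D=o(h)$. Then $f(\mathcal L)=0$ gives $\mathcal T\sim h/\gamma_0$, and the law of large numbers under $P$ gives $\Pi(T_-)\to1$. Letting $\zeta\to0$ proves $\mathcal E\sim\mathcal T$. ∎

*Proof of Theorem 3.2.* The tail formula follows from (10) and Lemma 2.1, since replacing $j$ by $h$ changes only the constants.

Now let $\epsilon=0$ and $\kappa=\min\{h,1+\log D\}$. Suppose $m_T=\widetilde M+z$ with $z\ge0$. Then $y=\beta^{-1}\log(D\kappa)+z$, so $\min\{h,1+y\}\le C(1+z)\kappa$ and

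$$\Pi(T)\le C(1+z)e^{-\beta z}.$$

Each unit interval of $z$ corresponds to $O((\widetilde M+z)^2)$ values of $T$. Summing and using (6) proves the upper bound on $\mathcal E$.

For the lower bound, fix a large integer constant $z$. We may assume that $\widetilde M$ is large compared with $z$.

If $\log D\ge2\beta z$, choose $T$ with $m_T\in[\widetilde M-z,\widetilde M-z+1]$. Then $y\ge(\log D)/(2\beta)$, so $\min\{h,1+y\}\ge c\kappa$. It follows that $Du_T(j)\ge c'e^{\beta z}\ge1$.

Otherwise $\widetilde M=h+O(1)$. Choose the last $T$ with $m_T\le j-z$. Then $u_T(j-z)\ge c$, and (4) gives $u_T(j)=1$.

In both cases $\Pi(T)=1$ and $m_T=\widetilde M-O(1)$. Equation (6) finishes the proof. ∎

## Appendix C. Proofs for noisy predecessor search

In this appendix,

$$\beta=\frac s2\log\frac pq,\qquad \epsilon=\frac{s-s_\dagger}2\log\frac1{pq},\qquad B=2+2\log\frac1q.$$

Then $a=p^s$, $b=q^s$ and $\epsilon\le\beta\le B/3$. For $s\ge s_\dagger$, we have $\beta\asymp_p1$ and $\epsilon\asymp_p\delta$. Let $S_t$ be the number of correct answers minus the number of wrong answers among the first $t$. An error word $e$ of length $t$ has

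$$P[e]^s=2^{-t}\exp(\beta S_t-\epsilon t).\tag{13}$$

By (1), an algorithm with a bounded number of queries has error at most $\eta$ exactly when each target's error event has capacity at most $e^{-L}$.

### C.1 Below the threshold

*Proof of Theorem 4.1.* Let $U$ be the law of fair bits. Since $\epsilon<0$, the event $G=\{\beta S_t-\epsilon t\ge0\text{ for all }t\}$ has $U(G)>0$. By (13), $U(\cdot\mid G)\in\mathcal Q_{s,1/U(G)}$.

As $a+b>1$, we can choose $t_0$ with $(a+b)^{t_0}\ge1/U(G)$. Let $\nu$ draw $t_0$ independent bits, each an error with probability $b/(a+b)$, and then an independent tape from $U(\cdot\mid G)$. Then $\nu\in\mathcal Q_{s,1}$, and $\nu\le CU$ with $C=2^{t_0}/U(G)$.

Under $U$, the answers are fair bits whatever the target is. The $N$ success probabilities therefore sum to at most one under $U$, and to at most $C$ under $\nu$. ∎

### C.2 A lazy median

**Lemma C.1 (The total at most doubles).** *Give ordered candidates positive integer counters with total $H$. After each answer, add one to the counters of the candidates that agree with it and subtract one from the others. Remove a candidate when its counter reaches zero, and stop when one candidate remains. There is a comparison strategy under which the total never exceeds $2H$.*

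*Proof.* Maintain a left block and a right block whose sizes differ by at most one, and query the cut between them. Move the cut only when removals make the sizes differ by two or more. In that case, move it by the least amount that restores the condition.

Let $y$ be the number of "left" answers minus the number of "right" answers. Let $[y_-,y_+]$ be the range of $y$ so far, and put $R=y_+-y_-$. For a remaining candidate $x$, let $f_x$ be the affine function that equals its counter at $y$ and has slope $+1$ in the left block or $-1$ in the right block. We claim that

$$f_x\ge1\ \text{ for every }x,\qquad \sum_xf_x\le H+R\qquad\text{on }[y_-,y_+].\tag{14}$$

This holds initially. An answer that keeps $y$ in its range removes no candidate and changes no $f_x$. By symmetry, it remains to consider an answer that increases $y_+$.

Such an answer increases $R$ by one. The sum has slope at most one, so its bound extends to the larger interval. The removed candidates belong to the right block, and their functions are nonnegative on the interval. So (14) holds after their removal.

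If the cut now moves, it transfers candidates from left to right. Their new functions are decreasing and at least one at $y_+$. The new sum has slope $0$ or $1$, and its value at $y_+$ is unchanged. Thus (14) is preserved.

While at least three candidates remain, one block contains two of them. At one end of the interval, both of their functions are at least $R+1$. Hence $2R+2\le H+R$, and the total is at most $H+R\le2H-2$. One more answer adds at most one. Once two candidates remain, the total is constant. ∎

### C.3 The upper bound in Theorem 4.2

**The cubic bound.** The source classes are nested, so we may take $s=s_\dagger$. Run Lemma C.1 with every counter equal to $n_0=\lceil(L+1)/\beta\rceil$, and stop after at most $T$ queries. The target's counter is $n_0+S_t$.

By (13), the words on which this counter first reaches zero have total cost at most $e^{-\beta n_0}\le e^{-L-1}$. If the target remains and the search is unfinished at time $T$, then $S_t<2Nn_0$ for all $t\le T$. This event has capacity $u_T(2Nn_0)$. By Lemma 2.1 and (6), that is at most $e^{-L-1}$ for some $T=O((NL)^3)$. The two costs sum to less than $e^{-L}$.

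**Scores.** Now let $\epsilon>0$. Give each candidate initial slack $\ell_x=L+B$. Before each query, the algorithm chooses a stake $\xi$ for each candidate. The slack then changes by

$$d_\pm=\pm\xi+\log\cosh(\beta-\xi)-\epsilon,$$

with the plus sign if the candidate agrees with the answer.

For every stake, $ae^{-d_+}+be^{-d_-}=1$. So, for the target $x$, the quantity $P[e]^s\exp(L+B-\ell_x(e))$ is a unit flow on error words. The words on which $\ell_x$ first falls to $B$ or below therefore have total cost at most $e^{-L}$. It suffices to find the target whenever its slack stays above $B$.

**First stage.** Put $K=\max\{2,\beta/\sqrt\epsilon\}$ and $\theta=\epsilon/(4B^2)$. Discard a candidate when its slack is at most $B$. Maintain a level $z\ge0$, and define

$$\omega(\ell)=\min\{1,e^{\theta(\ell-z)}\},\qquad W=\sum_x\omega(\ell_x),\qquad \Phi=Kz+\sum_x\int_0^{\ell_x}\omega(\ell)\,d\ell,$$

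where the sums are over the remaining candidates. Before each query, lower $z$ continuously until $W\ge K$ or $z=0$. This does not increase $\Phi$, since $\partial_z\Phi\ge K-W$. If $z=0$, end the stage. At that point $\Phi$ is the total remaining slack.

Otherwise, query a cut whose sides have weights $W_0,W_1$ with $|W_0-W_1|\le1$. Such a cut exists because each weight is at most one. Give every candidate on side $i$ the stake $\xi=2\beta W_{1-i}/W$.

The weighted stakes of the two sides cancel. Also $|\xi-\beta|\le\beta/K$, so $\log\cosh(\beta-\xi)\le\epsilon/2$. For either answer, the increments $d_x$ therefore satisfy

$$|d_x|\le B,\qquad \sum_x\omega(\ell_x)d_x\le-\epsilon W/2.\tag{15}$$

The function $\log\omega$ is nondecreasing and $\theta$-Lipschitz. Hence, for $|d|\le B$ of either sign,

$$\int_\ell^{\ell+d}\omega\le\omega(\ell)\,\frac{e^{\theta d}-1}\theta\le\omega(\ell)(d+\theta B^2).$$

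By (15), each query decreases $\Phi$ by at least $\epsilon W/4\ge\epsilon/2$. Slacks never become negative, so $\Phi\ge0$ and discarding does not increase $\Phi$. Let $\Phi_0$ be its initial value. The stage takes at most $2\Phi_0/\epsilon$ queries and leaves total slack at most $\Phi_0$.

**Second stage.** If no candidate remains, answer arbitrarily. Otherwise apply Lemma C.1 with counters $\lceil\ell_x/\beta\rceil$. Their total is at most $2\Phi_0/\beta$, because each $\ell_x>B\ge\beta$. Use the stake $\xi=\beta$ throughout.

After $t$ queries of this stage, a candidate with counter $n_x$ has

$$\ell_x\le\beta n_x-\epsilon t\le4\Phi_0-\epsilon t.$$

If the target's slack stays above $B$, the target is never removed and the stage ends within $4\Phi_0/\epsilon$ queries. We stop at that time in any case. The total cost is $O(\Phi_0/\epsilon)$.

**The initial level.** Starting with $z=0$ gives $\Phi_0=O(NL)$. Starting with $z=L+B+\theta^{-1}\log(2+\epsilon^{3/2}NL)$ gives

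$$\Phi_0\le Kz+\frac{N(L+B)}{2+\epsilon^{3/2}NL}=O\bigl(\epsilon^{-1/2}L+\epsilon^{-3/2}\log(2+\epsilon^{3/2}NL)\bigr).$$

These two choices give the second and third terms of (7). ∎

### C.4 The lower bound in Theorem 4.2

Fix an algorithm with at most $Q$ yes/no questions and error at most $\eta$. Every target is output at some leaf, so $Q\ge\log_2N\ge1$. Some leaf is wrong for some target, so $e^{-L}\ge q^Q$. These two bounds prove the claim when $\epsilon$ is bounded below. Assume from now on that $\epsilon$ is small in terms of $p$.

Put

$$\Sigma=\min\bigl\{NL,\ \epsilon^{-1/2}L+\epsilon^{-3/2}\log(2+\epsilon^{3/2}NL)\bigr\}.$$

The expression in (7) has order $\min\{\Sigma^3,\Sigma/\epsilon\}$. Indeed, when the second entry defines $\Sigma$, we have $\Sigma^3\ge\Sigma/\epsilon$. Since $Q\ge1$, we may assume that $\Sigma$ is large.

**From capacities to slacks.** Extend the answer tree to infinite depth by dummy questions. For each target $x$, answer words correspond bijectively to error words, preserving prefixes. Let $V_x(w)$ be the normalized capacity, below the node $w$, of the event that the output is not $x$.

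We define slacks $\ell_x(w)\ge0$ satisfying $V_x(w)\le e^{-\ell_x(w)}$. At the root, set $\ell_x=L$. A zero slack stays zero. If $\ell_x(w)>0$, then $V_x(w)<1$, so (2) gives

$$V_x(w)=aV_x(w^+)+bV_x(w^-),$$

where $w^+$ is the child that is truthful for $x$. Put $d_\pm=\min\{B,\log(V_x(w)/V_x(w^\pm))\}$, with $d_\pm=B$ if $V_x(w^\pm)=0$. Set $\ell_x(w^\pm)=(\ell_x(w)+d_\pm)_+$. This preserves the required inequality. At depth $Q$ or more, at most one slack is positive.

Write the increments for the answers "yes" and "no" as $\mu_x+\xi_x$ and $\mu_x-\xi_x$. Choose $0<c_0\le B^{-2}$ with $\log\cosh t\ge c_0t^2$ for $|t|\le B$. Then

$$|\mu_x|+|\xi_x|\le B,\qquad \mu_x\ge c_0(|\xi_x|-\beta)^2-\epsilon.\tag{16}$$

To check this, note that both increments lie in $[\log q,B]$. If one of them equals $B$, then $\mu_x\ge1$, which suffices. Otherwise $ae^{-d_+}+be^{-d_-}=1$, which says that $\mu_x=\log\cosh(\beta\pm\xi_x)-\epsilon$ for one choice of sign.

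**Step 1: gather slack on $K$ candidates.** For any integer $2\le K\le N$, we find a node and $K$ candidates with positive slacks whose total $\Sigma_1$ satisfies

$$\Sigma_1\ge cK\bigl(L+\epsilon^{-1}\log(1+G)\bigr),\qquad G=\epsilon NL/K.\tag{17}$$

When $\epsilon=0$ we need only $K=N$, and the root gives $\Sigma_1=NL$. So let $\epsilon>0$.

Answer by fair coin tosses, and follow the slack $\ell_t$ of one candidate. Put $c_1=c_0\beta^2/4$, and let $C_1$ be a large constant. For $z>\max\{L,2C_1\}$, set

$$\theta=C_1(\epsilon+1/z)\le1,\qquad t_1=\lceil z/(c_1\theta)\rceil.$$

While the slack is positive, (16) shows that its increment $d$ satisfies

$$\log\mathbb E[e^{\theta d}\mid\text{past}]=\theta\mu+\log\cosh(\theta\xi)\ge2c_1\theta^2-\theta\epsilon\ge c_1\theta^2.$$

Hence $Y_t=(e^{\theta(\ell_t-c_1\theta t)}-1)_+$ is a submartingale. Let $\sigma$ be the first time that $\ell_t\ge z$. On $\{\sigma>t_1\}$ we have $Y_{t_1}=0$. Optional stopping therefore gives

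$$\theta L\le Y_0\le e^{\theta(z+B)}\,\mathbb P\{\sigma\le t_1\}.$$

For large $C_1$, we have $\epsilon t_1\le z/4$ and $B^2t_1\le z^2/32$. The drift is at least $-\epsilon$, and the martingale increments are at most $B$ in size. By Kolmogorov's inequality, $\ell_{t_1}\ge z/2$ with probability at least $1/2$ given $\sigma\le t_1$. Summing over candidates, we find a node at depth $t_1$ with at least

$$c_2\,\frac{NL}z\,e^{-C_1\epsilon z}$$

candidates of slack at least $z/2$, where $c_2=e^{-C_1-B}/2$.

Take $z=c_3\epsilon^{-1}\log(1+G)$ with $c_3=\min\{c_2,1/(2C_1)\}$. Since $\log(1+G)\le G/\sqrt{1+G}$, the count is at least $K$, which proves (17). If this $z$ is at most $\max\{L,2C_1\}$, then $z=O(L)$ and the root already satisfies (17).

**Step 2: preserve their total.** Take $K=\min\{N,\lfloor c_4\epsilon^{-1/2}\rfloor\}$ for a small constant $c_4$. By (17), $\Sigma_1\ge c\Sigma$. From now on, consider only the $K$ chosen candidates.

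Divide time into epochs, each ending when some slack becomes zero. Suppose an epoch starts with $j$ positive slacks. Put $\alpha=j/(2K)\le1/2$. Give weight $\omega_x=1-\alpha$ to one candidate of smallest positive slack, and weight $1$ to the other $j-1$. Keep these weights for the whole epoch. Initially, the weighted total is at least $1-1/(2K)$ times the total.

At each node, choose the answer that makes $\pm\sum\omega_x\xi_x$ nonnegative. Every signed sum of the weights is an integer plus or minus $\alpha$, so its absolute value is at least $\alpha$. Put $\rho=\sum\omega_x\bigl||\xi_x|-\beta\bigr|$. By (16) and Cauchy–Schwarz, the weighted total changes by at least

$$(\alpha\beta-\rho)_++\frac{c_0\rho^2}j-\epsilon j\ \ge\ j\Bigl(\min\Bigl\{\frac\beta{4K},\frac{c_0\beta^2}{16K^2}\Bigr\}-\epsilon\Bigr)\ \ge\ 0.\tag{18}$$

The first inequality follows by comparing $\rho$ with $\alpha\beta/2$, and the second from the choice of $c_4$. There are at most $K$ epochs. So the total always remains at least $(1-\frac1{2K})^K\Sigma_1\ge\Sigma_1/2$.

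**Step 3: obtain two large slacks.** Stop Step 2 at the first node where some $\ell_x\ge\Sigma_1/4$. Such a node exists, because eventually at most one slack is positive. At this node another candidate $x'$ has positive slack. This is clear if it is the starting node. Otherwise it follows from $\ell_x<\Sigma_1/4+B<\Sigma_1/2$.

For the next $\lfloor\Sigma_1/(8B)\rfloor$ questions, choose the answer with the larger increment for $x'$. By (16), that increment is

$$\mu_{x'}+|\xi_{x'}|\ge\min\{\beta/2,\ c_0\beta^2/4\}-\epsilon\ge c.$$

Meanwhile $x$ loses at most $B$ per step. We reach a node $w$ at which both slacks are at least some $H\ge c\Sigma$.

**Step 4: keep the two candidates indistinguishable.** Put $m=\lfloor H/(2\beta)\rfloor\ge2$. Define a law $\lambda$ on the next $Q$ answers as follows. If $x$ and $x'$ agree on a question, answer truthfully with probability $p$. On the other questions, let $y$ be the net number of answers favoring $x$ since $w$, and move from $y$ to $y\pm1$ with probability

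$$\frac{\cos(\pi(y\pm1)/2m)}{2\cos(\pi/2m)\cos(\pi y/2m)}.$$

These two probabilities sum to one, and they keep $|y|<m$. Over $i$ such questions, their product telescopes to at most $2^{-i}\cos(\pi/2m)^{-i}\le2^{-i}e^{2i/m^2}$. By (13), for either target, $\lambda$ satisfies the hypothesis of (3) with

$$\Gamma=\exp\bigl[\beta m+(\epsilon+2/m^2)Q\bigr].$$

Every output is wrong for $x$ or for $x'$. Hence

$$1/\Gamma\le V_x(w)+V_{x'}(w)\le2e^{-H}.$$

It follows that $(\epsilon+2/m^2)Q\ge H/2-\log2$, and so $Q\ge c\min\{\Sigma^3,\Sigma/\epsilon\}$. ∎

### C.5 The corollaries

*Proof of Corollary 4.3.* By Theorem 4.2, there is a positive integer $C=C(p,s)$ with the following property. For every integer $H\ge1$, one can search among at most $2^H$ intervals with error capacity at most $e^{-H}$, using exactly $CH$ queries after padding.

Put $H_1=\lceil L\rceil+2$ and $H_{i+1}=(1+C)H_i$. In round $i$, search among the leaves of the tree truncated at depth $H_i$. Stop if the result is a leaf of the original tree.

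Round $i$ starts after $t_i=H_i-H_1$ queries. Prefixing a cover of its error event by all words of length $t_i$ shows that it errs with probability at most

$$D2^{t_i}e^{-H_i}\le\eta e^{-2}(2/e)^{t_i}.$$

These probabilities sum to less than $\eta$. The rounds up to the first one with $H_i\ge h$ cost $O(h+L)$. Each later round is run only if its predecessor errs. Their total expected cost is therefore at most $\sum_iC(1+C)(H_1+t_i)(2/e)^{t_i}=O(L)$. ∎

*Proof of Corollary 4.4.* The constraint says that $S_t\ge\varepsilon t$ for all $t$. Use the slack increments $\pm1-\varepsilon$, with $\beta=1$, $\epsilon=\varepsilon$ and $B=3$.

For the upper bound, run the two stages of Appendix C.3 with $L=1$, all stakes equal to one, and $K=2/\varepsilon$. Inequality (15) still holds, because $1-\varepsilon W\le-\varepsilon W/2$. The target's slack always exceeds $B$. The initial level $z=L+B+\theta^{-1}\log N$ gives $\Phi_0=O(\varepsilon^{-2}\log N)$, and hence $O(\varepsilon^{-3}\log N)$ comparisons.

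For the lower bound, we may assume that $\varepsilon$ is small, since $\log_2N$ questions are always needed. Answer the first question with the majority. At least $N/2$ candidates then have slack $L=1-\varepsilon$. As before, set a slack permanently to zero when it becomes nonpositive. A candidate with positive slack is consistent with every prefix, so the algorithm cannot stop while two slacks are positive.

Condition (16) holds with $|\xi_x|=\beta$, so $\rho=0$ in Step 2. The left side of (18) is then nonnegative for $K=\lfloor1/(2\varepsilon)\rfloor$. With this $K$, Steps 1–3 give two candidates with slack at least

$$H=\Omega\bigl(\varepsilon^{-2}\log(1+\varepsilon^2N)\bigr)=\Omega(\varepsilon^{-2}\log N).$$

Answer truthfully whenever these two agree, and favor them alternately otherwise. After $t$ more questions, both slacks are at least $H-1-\varepsilon t$. This forces $\Omega(\varepsilon^{-3}\log N)$ questions. ∎

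## References

1. Y. Xu. Local search with correlated randomness. arXiv:2607.17469, 2026.
2. P. Austrin, V. Guruswami and J. Håstad. $(2+\varepsilon)$-Sat is NP-hard. *SIAM J. Comput.* 46, 2017.
3. U. Feige, P. Raghavan, D. Peleg and E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23, 1994.
4. B. Derrida and D. Simon. The survival probability of a branching random walk in presence of an absorbing wall. *Europhys. Lett.* 78, 2007.
5. J. Berestycki, N. Berestycki and J. Schweinsberg. Critical branching Brownian motion with absorption: survival probability. arXiv:1212.3821.
6. M. I. Roberts. Fine asymptotics for the consistent maximal displacement of branching Brownian motion. arXiv:1210.0250.
7. J. Berestycki, J. Liu, B. Mallein and J. Schweinsberg. Phase transition of the consistent maximal displacement of branching Brownian motion. arXiv:2406.04526.
8. M. Fang and O. Zeitouni. Consistent minimal displacement of branching random walks. *Electron. Commun. Probab.* 15, 2010.
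9. G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. *Probab. Theory Related Fields* 154, 2012.
10. E. R. Berlekamp. Block coding for the binary symmetric channel with noiseless, delayless feedback. In *Error-Correcting Codes*, Wiley, 1968.
11. J. A. Aslam and A. Dhagat. Searching in the presence of linearly bounded errors. *STOC*, 1991.
12. J. Spencer and P. Winkler. Three thresholds for a liar. *Combin. Probab. Comput.* 1, 1992.
13. R. S. Borgstrom and S. R. Kosaraju. Comparison-based search in the presence of errors. *STOC*, 1993.
14. M. Ben-Or and A. Hassidim. The Bayesian learner is optimal for noisy binary search (and pretty good for quantum as well). *FOCS*, 2008.
15. D. Dereniowski, S. Tiegel, P. Uznański and D. Wolleb-Graf. A framework for searching in graphs in the presence of errors. arXiv:1804.02075.
16. C. Domingo and O. Watanabe. MadaBoost: a modification of AdaBoost. *COLT*, 2000.
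17. M. K. Warmuth and D. Kuzmin. Randomized online PCA algorithms with regret bounds that are logarithmic in the dimension. *J. Mach. Learn. Res.* 9, 2008.
18. C. T. Li. A non-probabilistic game-theoretic information theory which subsumes probabilistic channel coding. arXiv:2604.10868, 2026.
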